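# Line Structures in Recurrence Plots Determine the Time Transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A change of time-scale between two records of the same motion draws a bowed line in their recurrence plot. The adjustment of time-scales needs the converse, which is false in general. We prove it for almost every observable of a smooth $n$-dimensional flow, with unknown clocks and without embedding. For scalar records, under a mild condition on periodic orbits, a line at threshold zero is a true time transformation once it passes $2n-1$ turning points, and $2n-2$ do not suffice. For $m$ channels and threshold $\varepsilon$, the two orbits behind a sufficiently long line are $O(\varepsilon)$ apart, and the line follows the time transformation up to $O(\varepsilon^{1/(\lfloor n/m\rfloor+1)})$. No method of adjustment has a better worst-case exponent under bounded noise. On fractal attractors the bounds improve with the box dimension.

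## 1. Introduction

Recurrence plots (RPs) were introduced by Eckmann, Kamphorst and Ruelle [1] to display the returns of a trajectory to earlier states. Statistics of their straight lines led to recurrence quantification [2], and the cross recurrence plot (CRP) carried the method over to pairs of records [3]. Both kinds of plot also contain bowed lines. Marwan and Kurths [4], extending [5], showed that a motion recorded on two time-scales $T_1,T_2$ produces the line

$$\vartheta(t)=T_2^{-1}(T_1(t)),\qquad\text{with slope } b(t)=\vartheta'(t).\tag{1}$$

In applications this relation is read backwards: a line is found in the plot and is taken to be $\vartheta$. That step needs a proof, because equal measurements need not come from equal states. Any two rising stretches of a scalar record with overlapping ranges produce a line.

Later work has related curved patterns to sampling [6] and has shown that the recurrences of the full state determine the dynamics [7]. Dynamic time warping [8] and the free-space diagram of the Fréchet distance [9] find monotone lines, but do not tell whether they are true. In curve registration, identifiability has been obtained for random curves of rank one [10].

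The usual route from measurements to states is delay embedding [11,12], with its probabilistic [13] and stable [14,15] versions. These theorems use the physical time between observations, which is the unknown here. Results for event sampling [16,17] use the intervals between events, or a sampling rule determined by the state. Extreme values of a signal are independent of the clock, and have long served as empirical coordinates [18,19]. However, they are sampled on a set that moves with the observable and need not be transverse to the flow, so there is in general no smooth return map to embed.

In this paper we prove the converse of (1) and determine its accuracy at a positive threshold. To our knowledge, the sharp number of turning points for scalar records and the sharp error law are new. We then give examples that attain the bounds, and apply the results to the adjustment of time-scales.

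## 2. Recurrence Plots

Let $M\subset\mathbb R^N$ be a smooth submanifold of dimension $n\ge2$, and let $X$ be a smooth vector field on $M$ with flow $\phi_t$, $t\in\mathbb R$. We write $\dim Z\le d$ if $Z$ is a countable union of sets of upper box dimension at most $d$. Such bounds add under products.

Fix an invariant set $A$ without equilibria and a number $D\in[1,n]$. We assume that some $S\subset A$ with $\dim S\le D-1$ meets every orbit in $A$. This covers three cases:

- all non-stationary states, with $D=n$;
- the non-stationary part of a compact invariant set of upper box dimension $D$, since in a flow box this set is the product of a section and an interval;
- a single orbit, with $D=1$.

An observable $h:M\to\mathbb R^m$ gives two records

$$x(t)=h(\phi_{T_1(t)}p),\qquad y(s)=h(\phi_{T_2(s)}q),\qquad p,q\in A.$$

The *clocks* $T_1,T_2$ are arbitrary continuous, strictly increasing functions. The point $(t,s)$ is *black* at threshold $\varepsilon\ge0$ if $|x(t)-y(s)|\le\varepsilon$. The black set is the CRP, and it is the RP when the records coincide.

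Following [12], we take $h=h_0+Q$, where $h_0$ is any smooth map and $Q$ is a polynomial map of degree at most $8n$. A statement holds for *typical* $h$ if, for every $h_0$, it holds for Lebesgue-almost every $Q$. Unless stated otherwise, the exceptional set does not depend on $p$, $q$ or the clocks.

When $m=1$ we assume the following counterpart of the periodic-orbit conditions in [11,12].

**(P)** The set $A$ contains at most countably many periodic orbits, and the linearized Poincaré map of each has simple eigenvalues.

For example, (P) holds if $n=3$ and all periodic orbits in $A$ are hyperbolic saddles.

## 3. Line Structures in Recurrence Plots

A *line* is a non-constant continuous black curve $(t(u),s(u))$, $0\le u\le1$, with nondecreasing coordinates. This includes diagonal, vertical, horizontal and bowed lines, and the staircases of dynamic time warping. The two *durations* of a line are the increments of $T_1$ and $T_2$ along it.

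A line is *genuine* if $\phi_{T_1(t)}p=\phi_{T_2(s)}q$ at all its points. The times $c$ with $\phi_cq=p$ form a discrete set, so a genuine line satisfies

$$T_2(s)=T_1(t)+c\tag{2}$$

for a constant $c$. This is (1), up to the origin of time.

For $m=1$, a *turning point* on a line is a local extremum of $x$ in the open interval $(t(0),t(1))$. The line has *$k$ turns of size $a>0$* if it has abscissae $t_0<\dots<t_{k+1}$ such that the increments $x(t_{i+1})-x(t_i)$ alternate in sign and have modulus at least $a$. If $x$ is constant on no interval, $k$ turns give at least $k$ turning points.

These notions are preserved by the homeomorphism $T_1\times T_2$ of the plot. In proofs we therefore take both clocks to be the identity, and parametrize lines so that $t+s$ grows at a constant rate. We write

$$f_p(t)=h(\phi_tp),\qquad G_v(t)=dh\big(D\phi_t(p)v\big)\quad(v\in T_pM),\qquad j=\lfloor D/m\rfloor+1 .$$

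Our first tool is the covering argument of Sauer, Yorke and Casdagli [12].

**Lemma 1.** *Let $F(z,\alpha)=F_0(z)+\Lambda(z)\alpha\in\mathbb R^\ell$, with $F_0$ and $\Lambda$ smooth. Suppose that $\Lambda(z)$ is onto for all $z\in Z$, and that $\dim Z\le d<\ell$. Then for almost every $\alpha$, the map $F(\cdot,\alpha)$ has no zero in $Z$.*

*Proof.* After a countable decomposition we may assume that $\alpha$ is bounded, $F$ is Lipschitz, the $\ell$-th singular value of $\Lambda$ is bounded below on $Z$, and $Z$ has upper box dimension at most $d$. Fix $d'\in(d,\ell)$ and cover $Z$ by $O(\delta^{-d'})$ balls of radius $\delta$ centred in $Z$. A zero in the ball around $z_0$ forces $|F(z_0,\alpha)|=O(\delta)$. This confines $\alpha$ to a set of measure $O(\delta^\ell)$. The total measure $O(\delta^{\ell-d'})$ tends to zero. ∎

**Lemma 2.** *A typical $h$ has the following properties. Here $p,q\in A$, and $v\in T_pM$ is not a multiple of $X(p)$.*

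1. *At every point of $A$, one of $Xh,\dots,X^jh$ is nonzero.*
2. *Let $m=1$. Consider a forest whose vertices are distinct states on two orbits in $A$, possibly the same orbit. Suppose that $Xh=0$ at each vertex and that $h$ agrees at the two ends of each edge. Then the forest has at most $2D-2$ edges. It has none if both orbits are periodic, and at most $D-1$ if one orbit was fixed before $h$ was chosen.*
3. *Let $m=1$ and $k>D+n-3$. Then $G_v$ does not vanish at $k$ consecutive local extrema of $f_p$.*
4. *Let $m\ge2$. There is no interval of times $t$ for each of which the orbit of $q$ contains a state $z\ne\phi_tp$ with $h(z)=f_p(t)$.*
5. *Let $m\ge2$. There is no interval on which $G_v(t)\in\mathbb R f_p'(t)$ for all $t$.*

*Proof.* We apply Lemma 1 countably many times, with $\alpha$ the coefficients of $Q$. The values and gradients of $Q$ can be prescribed at any $4n-2$ or fewer distinct points $z_i$, using affine multiples of $\prod_{l\ne i}|z-z_l|^2$. This gives the surjectivity in parts 2–5. Statements 3 and 5 are unaffected by moving $(p,v)$ along the flow, rescaling $v$, or adding to $v$ a multiple of $X(p)$. So we may take $p,q\in S$, and $v$ a unit vector orthogonal to $X(p)$.

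(1) The states $\phi_tp$ are described by a parameter set of dimension at most $D$, and there are $mj>D$ equations. At a state $z$, choose a linear form $\lambda$ with $\lambda(X(z))\ne0$. The powers $\lambda(\cdot-z)^i$, $1\le i\le j$, change $Xh(z),\dots,X^jh(z)$ through an invertible triangular matrix, so the equations are independent.

It follows that the zeros of $f_p'$ are isolated. In particular, $f_p$ is constant on no interval.

(2) The pair of orbits ranges over a set of dimension at most $d$, where $d=2D-2$, $0$ or $D-1$ in the three cases. The second case uses (P). If there are more than $d$ edges, keep $E=\lfloor d\rfloor+1\le2n-1$ of them, with their $V\le4n-2$ endpoints. The two orbits and the times of the vertices form a parameter set of dimension at most $d+V$. There are $V+E>d+V$ equations. They are independent because $X\neq0$ and the graph has no cycle.

(3) It suffices to take the least admissible $k$, so $n-1\le k\le2n-2$. On a non-periodic orbit the $k$ extrema are attained at distinct states. At each, $dh$ vanishes on the independent vectors $X$ and $D\phi_{t_i}v$. These are $2k$ independent equations. The parameters $(p,v,t_1,\dots,t_k)$ have dimension at most $(D-1)+(n-2)+k<2k$.

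Now fix a periodic orbit, a base point $p$ on it, its minimal period $\Pi$, and its linearized Poincaré map $P$ on $T_pM/\mathbb RX(p)$. By (P), $P$ has finitely many invariant subspaces. Fix one, $W$, of dimension $e\le n-1$, and consider the unit vectors $v$ for which $W$ is the smallest invariant subspace containing $v$. Then $v,Pv,\dots,P^{e-1}v$ are independent.

Take $e\le k$ consecutive extrema. They are attained at $r\le e$ distinct states, the $l$-th at times $t_l,t_l+\Pi,\dots,t_l+(a_l-1)\Pi$, where $\sum a_l=e$. At that state, $X$ and the $a_l$ transported copies of $v$ are independent. We thus have $r+e$ independent equations in the $r+e-1$ parameters $(t_1,\dots,t_r,v)$. There are countably many choices of the orbit, of $W$ and of $(a_l)$.

(4) Put $k=2n-1$. In such an interval choose rational times $t_1,\dots,t_k$ at which $f_p$ takes different values, and let $\phi_{s_i}q$ be the corresponding states. All $2k$ states are distinct, so the $mk$ equations $f_p(t_i)=f_q(s_i)$ are independent. For each rational tuple, the parameters $(p,q,s_1,\dots,s_k)$ have dimension at most $2n-2+k<mk$.

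(5) Choose $k=2n-1$ rational times that give distinct states. The $mk$ equations $dh(D\phi_{t_i}v+\gamma_iX)=0$ are independent, since the vectors are nonzero. The parameters $(p,v,\gamma_1,\dots,\gamma_k)$ have dimension at most $2n-3+k<mk$. ∎

## 4. Slope of the Line Structures

We first consider threshold zero.

**Theorem 1.** *For typical $h$, the following hold at threshold zero, for all $p,q\in A$ and all clocks.*

*(a) If $m=1$, every line with $k>2D-2$ turning points is genuine. If the orbit of $p$ is fixed before $h$ is chosen, $k>D-1$ suffices.*

*(b) If $m\ge2$, every line is genuine.*

*Proof.* Neither $f_p$ nor $f_q$ is constant on an interval, so the line has no horizontal or vertical piece. It is therefore the graph of an increasing homeomorphism $\theta$ with $f_p=f_q\circ\theta$.

If the two states differ at one point of the line, they differ on a sub-arc. For $m\ge2$ this contradicts Lemma 2(4), which proves (b).

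Let $m=1$, and let $t_1,\dots,t_k$ be turning points. Then each $s_i=\theta(t_i)$ is a local extremum of $f_q$. Put $p_i=\phi_{t_i}p$ and $q_i=\phi_{s_i}q$. Suppose that $p_i\ne q_i$ for all $i$, and consider the graph with edges $\{p_i,q_i\}$.

- If both orbits are periodic, a single edge contradicts Lemma 2(2).
- If the orbits differ and one is non-periodic, each edge has its own endpoint on that orbit. The graph is a forest with $k$ edges.
- If the orbits coincide and are non-periodic, choose the time origins so that $p=q$, and direct the edges from $t_i$ to $\theta(t_i)$. At most one edge enters each vertex and at most one leaves it. A cycle or a repeated edge would thus give a periodic point of $\theta$. As $\theta$ is increasing, this would be a fixed point $t_i$, which is excluded. The graph is again a forest with $k$ edges.

The last two cases also contradict Lemma 2(2). Hence $p_i=q_i$ for some $i$, and $f_q(s_i+\tau)=f_p(t_i+\tau)$ for all $\tau$.

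The function $\Gamma(t)=\int_{t_i}^t|f_p'|$ is strictly increasing. Total variation is invariant under $\theta$, so

$$\Gamma(t)=\int_{s_i}^{\theta(t)}|f_q'|=\Gamma\big(t_i+\theta(t)-s_i\big).$$

Thus $\theta(t)-s_i=t-t_i$, and the line is genuine. ∎

Two records with the same $k\ge2$ consecutive extreme values are joined by a line, obtained by matching heights on their monotone pieces. So (a) is also a reconstruction theorem that uses no timing information: *$2n-1$ consecutive extreme values determine the states at which they are attained.* The halving for a fixed orbit parallels the probabilistic Takens theorem [13].

At a positive threshold a line can wander inside a black band. The next lemma limits this. A displacement between two copies of a signal propagates along the line and forces repeated oscillations, which Rolle's theorem forbids.

**Lemma 3.** *Let $(t(u),s(u))$, $0\le u\le1$, be continuous with nondecreasing coordinates, and let $f$ be smooth with values in $\mathbb R^m$. Suppose that*

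$$|s-t|\le\rho\le1,\qquad t(1)-t(0)\ge(2j+1)\rho,\qquad |f(t(u))-f(s(u))|\le\eta .$$

*Suppose also that on each interval of length $j\rho$ in the union of the ranges of $t$ and $s$, some component $F$ of $f$ satisfies $|F^{(i)}|\ge\kappa>0$ throughout, for some $1\le i\le j$. Then*

$$|s-t|\le2j\,(2j\eta/\kappa)^{1/j}.$$

*Proof.* Both $t(1)-s(0)$ and $s(1)-t(0)$ are at least $2j\rho$. Fix $u_0$. Exchanging $t$ and $s$ if necessary, assume $\Delta=s(u_0)-t(u_0)>0$. One of $t(1)-t(u_0)$ and $s(u_0)-s(0)$ is at least $j\rho$. The reflection $(t,s)\mapsto(-s,-t)$, with $u$ and the argument of $f$ reversed, exchanges these two quantities and preserves $s-t$. So assume $t(1)-t(u_0)\ge j\rho$.

Put $z_0=t(u_0)$. For $0\le l<j$ set $z_{l+1}=s(u_l)$, and choose $u_{l+1}\ge u_l$ with $t(u_{l+1})=z_{l+1}$. This is possible because, inductively, $0\le z_{l+1}-z_l\le\rho$. For $l\le j-2$ the curve matches $[z_l,z_{l+1}]$ with $[z_{l+1},z_{l+2}]$.

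Take $F$ and $i$ for the interval $[z_0,z_0+j\rho]$. The $i$-th difference of $F$ on $[z_0,z_1]$, with step $\Delta/i$, has modulus at least $\kappa(\Delta/i)^i$. Its coefficients sum to zero and their moduli sum to $2^i$. Hence some $w_0\in[z_0,z_1]$ satisfies

$$|F(w_0)-F(z_0)|\ge H:=\kappa(\Delta/2j)^j .$$

Following the matching, we obtain $w_l\in[z_l,z_{l+1}]$ with $|F(w_l)-F(w_0)|\le l\eta$ for $l<j$. Likewise $|F(z_l)-F(z_0)|\le l\eta$ for $l\le j$.

If $H>2j\eta$, each $F(w_l)$ lies strictly above both $F(z_l)$ and $F(z_{l+1})$, or strictly below both. Then $F'$ has $j$ distinct zeros in $[z_0,z_j]$, and by Rolle's theorem $F^{(i)}$ has a zero there. This is impossible, so $H\le2j\eta$. ∎

Fix a compact set $K\subset A$ and numbers $a,L>0$. If $m=1$, also fix an integer

$$k>\max\{2D-2,\;D+n-3\}.\tag{3}$$

The choice $k=2n-1$ always works. Call a line *admissible* if both orbit segments along it lie in $K$, both durations are at most $L$, and

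- for $m=1$, it has $k$ turns of size $a$;
- for $m\ge2$, its first duration is at least $a$.

**Theorem 2.** *For typical $h$ and all $K,a,L$, there are $C,\varepsilon_0>0$, independent of $p$, $q$ and the clocks, with the following property. For every admissible line at a threshold $\varepsilon\le\varepsilon_0$ there is a constant $c$ such that, at all points $(t,s)$ of the line,*

$$|\phi_{T_1(t)}p-\phi_{T_1(t)+c}\,q|\le C\varepsilon,\tag{4}$$

$$|T_2(s)-T_1(t)-c|\le C\varepsilon^{1/j},\qquad j=\lfloor D/m\rfloor+1.\tag{5}$$

*Proof.* The case $\varepsilon=0$ is Theorem 1. If the statement fails, there are admissible lines $(t_\nu,s_\nu)$ at thresholds $0<\varepsilon_\nu\to0$ for which it fails with $C=\nu$. Choose the initial states $p_\nu,q_\nu\in K$ so that $t_\nu(0)=s_\nu(0)=0$. We show that (4) and (5) hold with a fixed constant along a subsequence.

*Step 1: the limit line.* The lines are $2L$-Lipschitz in $u$. By the Arzelà–Ascoli theorem we may assume that they converge uniformly, and that $p_\nu\to p$ and $q_\nu\to q$. Admissibility passes to the limit, so the limit is an admissible line at threshold zero. By Theorem 1 it is genuine. Thus $p=q$, the limit is the diagonal over an interval $[0,L_*]$ with $L_*>0$, and $\sup|s_\nu-t_\nu|\to0$.

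Since $X(p)\ne0$, the implicit function theorem gives $c_\nu\to0$ such that $q_\nu'=\phi_{c_\nu}q_\nu$ satisfies $(q_\nu'-p_\nu)\perp X(p_\nu)$. Put

$$\delta_\nu=|q_\nu'-p_\nu|,\qquad f_\nu=f_{p_\nu},\qquad g_\nu=f_{q_\nu'},\qquad \sigma_\nu=s_\nu-c_\nu .$$

Then

$$|f_\nu(t_\nu(u))-g_\nu(\sigma_\nu(u))|\le\varepsilon_\nu,\qquad \sup|\sigma_\nu-t_\nu|\to0.\tag{6}$$

*Step 2: $\delta_\nu=O(\varepsilon_\nu)$.* Otherwise, along a subsequence, $\varepsilon_\nu/\delta_\nu\to0$ and $(q_\nu'-p_\nu)/\delta_\nu\to v$. Here $v\in T_pM$ is a unit vector orthogonal to $X(p)$. By smoothness of the flow,

$$(g_\nu-f_\nu)/\delta_\nu\to G_v\quad\text{uniformly on bounded intervals.}\tag{7}$$

Let $m=1$, and let $t_*\in(0,L_*)$ be a local maximum of $f_p$; minima are treated alike. Critical points are isolated, so $t_*$ is the unique maximizer on a compact interval $I\subset(0,L_*)$ centred at $t_*$. Let $\alpha_\nu$ and $\beta_\nu$ maximize $f_\nu$ and $g_\nu$ on $I$. Both tend to $t_*$.

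For large $\nu$, the curve $(t_\nu,\sigma_\nu)$ has a point in $I\times I$ with abscissa $\alpha_\nu$, and one with ordinate $\beta_\nu$. Hence (6) gives $|\max_Ig_\nu-\max_If_\nu|\le\varepsilon_\nu$. On the other hand,

$$(g_\nu-f_\nu)(\alpha_\nu)\le\max_Ig_\nu-\max_If_\nu\le(g_\nu-f_\nu)(\beta_\nu).$$

Dividing by $\delta_\nu$ and using (7), we find $G_v(t_*)=0$. This holds at every local extremum in $(0,L_*)$, and there are at least $k$ of them. That contradicts Lemma 2(3).

Let $m\ge2$, and take $t_*\in(0,L_*)$ with $f_p'(t_*)\ne0$. For large $\nu$ the curve contains a point $(t_*,t_*+r_\nu)$, with $r_\nu\to0$. By (6) and (7),

$$o(\delta_\nu)=g_\nu(t_*+r_\nu)-f_\nu(t_*)=\delta_\nu\big(G_v(t_*)+o(1)\big)+r_\nu\big(f_p'(t_*)+o(1)\big).$$

Thus $r_\nu/\delta_\nu$ is bounded, and $G_v(t_*)\in\mathbb Rf_p'(t_*)$. Such times $t_*$ fill an interval, contrary to Lemma 2(5).

So $\delta_\nu=O(\varepsilon_\nu)$. The flow is Lipschitz on compact sets for bounded times, which gives (4) with $c=c_\nu$.

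*Step 3: the error along the orbit.* Step 2 and (6) give $|f_\nu(t_\nu)-f_\nu(\sigma_\nu)|=O(\varepsilon_\nu)$, uniformly in $u$. Apply Lemma 2(1) on the compact set $\phi_{[-1,1]}K\subset A$. By uniform continuity there are $\kappa>0$ and a small $\rho<L_*/(2j+1)$ for which the derivative hypothesis of Lemma 3 holds for every $f_\nu$. Its other hypotheses hold for large $\nu$ by (6). Hence $\sup|\sigma_\nu-t_\nu|=O(\varepsilon_\nu^{1/j})$, which is (5). ∎

On a compact invariant set, length alone is enough.

**Corollary 1.** *Let $A$ be compact and $h$ typical. There are $L,C,\varepsilon_0$ such that every line at a threshold $\varepsilon\le\varepsilon_0$ with a duration of at least $L$ satisfies*

$$|\phi_{T_1(t)}p-\phi_{T_2(s)}q|\le C\varepsilon^{1/j}$$

*at all its points, however long it is. For $m\ge2$, any $L>0$ can be used.*

*Proof.* Let $m=1$. If $f_p$ had only finitely many extrema at positive times, it would be eventually monotone and would converge. Then $h$ would be constant on the $\omega$-limit set of $p$, contrary to Lemma 2(1). So each $f_p$ has $k$ turns of some size in some interval $[0,L_p]$. Nearby states have $k$ turns of half that size, and compactness gives uniform values of $a$ and $L$. For $m\ge2$ take $a=L$.

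Every point of the line lies on a sub-line whose larger duration equals $L$. After exchanging the records if necessary, this sub-line is admissible with $K=A$. Combine (4) and (5). ∎

## 5. Illustration of the Bounds

Table 1 lists some cases of Theorems 1 and 2.

**Table 1.** Sufficient length of a line, and its distance from the time transformation.

| States | Channels | Length | Error |
|---|---|---|---|
| $D=n$ | $1$ | $2n-1$ turns | $\varepsilon^{1/(n+1)}$ |
| $D=n$ | $m\ge2$ | any fixed duration | $\varepsilon^{1/(\lfloor n/m\rfloor+1)}$ |
| $n=3$, $2\le D<2.5$ | $1$ | 3 turns | $\varepsilon^{1/3}$ |
| $n=3$, $2\le D<2.5$ | $2$ | any fixed duration | $\varepsilon^{1/2}$ |
| $n=3$, $2\le D<2.5$ | $3$ | any fixed duration | $\varepsilon$ |

The following examples show that the first two rows cannot be improved. They work for every nonzero vector field, with $A$ the set of all non-stationary states. Each gives an open set of observables around some $h^*$. This set contains $h^*+Q$ for all small $Q$, so the behaviour cannot be removed by passing to typical observables.

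**Example A: a false line with $2n-2$ turning points.** Take two disjoint compact flow boxes, with coordinates $(\tau,y)$ and $(\tau,y')$, where $X=\partial_\tau$ and $y,y'\in\mathbb R^{n-1}$. Let $\psi(\tau)$ have exactly $2n-2$ critical points $\tau_i$, all interior and nondegenerate. Let $\chi_i$ be smooth, equal to $1$ near $\tau_i$ and to $0$ near the other critical points. On the two boxes set, respectively,

$$h^*=\psi(\tau)+\sum_{i=1}^{n-1}y_i\chi_i(\tau),\qquad h^*=\psi(\tau)-\sum_{i=1}^{n-1}y_i'\chi_{n-1+i}(\tau),$$

and extend $h^*$ smoothly to $M$.

For small $y,y'$, both orbit segments have exactly the critical times $\tau_i$. The difference of their vectors of extreme values is $(y,y')$. For $h$ that is $C^2$-close to $h^*$ on the boxes, the critical points persist, and this difference is a continuous map close to the identity on a small ball in $\mathbb R^{2n-2}$. By Brouwer's theorem it has a zero.

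Matching heights now gives a line at threshold zero with $2n-2$ turning points. It is not genuine, because the boxes are disjoint. By the Morse lemma it is even smooth with positive slope, so its shape does not reveal that it is false.

For a prescribed first orbit, place the first box on it, use $n-1$ critical points, and keep only the perturbation $-\sum y_i'\chi_i$ in the second box. The same argument shows that $n-1$ turning points do not suffice. Both counts in Theorem 1(a) are therefore sharp for $D=n$.

**Example B: the exponent.** Let $j=\lfloor n/m\rfloor+1$, and suppose first that $j\ge2$. In a flow box, label $m(j-1)-1\le n-1$ of the transverse coordinates as $y_{\mu,i}$, where $1\le\mu\le m$, $1\le i\le j-1$ and $(\mu,i)\ne(1,j-1)$. Near the origin set

$$h_1^*=\frac{\tau^j}{j!}+\sum_{i=1}^{j-2}y_{1,i}\frac{\tau^i}{i!},\qquad h_\mu^*=\sum_{i=1}^{j-1}y_{\mu,i}\frac{\tau^i}{i!}\quad(\mu\ge2).$$

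If $m=1$, let $h^*$ oscillate further along the box, so that the segments crossing it have $k$ turns of a fixed size.

Up to quadratic terms, the functions $X^ih^*_\mu$ with $i<j$ are the coordinates $y_{\mu,i}$ and $\tau$. By Brouwer's theorem, every $h$ that is $C^j$-close to $h^*$ has a state $z$ near the origin with $Xh=\dots=X^{j-1}h=0$. For $j=1$ take any $z$. In either case, for some $B>0$, the function $f_z$ varies by at most $Bw^j$ on $[-w,w]$.

Choose a smooth $\chi$ supported in $[-1,1]$, with $|\chi'|\le1$ and $\chi(0)=1/2$. The clock

$$T^*(s)=s+\tfrac w2\,\chi(s/w)$$

has slope between $1/2$ and $3/2$, and satisfies

$$\sup|f_z\circ T^*-f_z|\le Bw^j,\qquad T^*(0)=w/4.\tag{8}$$

So for small $w$, the curve $(T^*(s),s)$ across the box is an admissible line in the RP of $f_z$ at threshold $\varepsilon=Bw^j$. Along it, $t-s$ takes both values $0$ and $w/4$. For every $c$, the left side of (5) therefore reaches $\frac18(\varepsilon/B)^{1/j}$.

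## 6. Cross Recurrence Plots

We now turn to two records of the same process, such as two sediment cores [4,5]. Let $p=q$, and let both clocks have range $[0,L]$. Assume that $\tau\mapsto\phi_\tau p$ is injective on $[0,L]$. The measured records $\tilde x,\tilde y$ differ from $x,y$ by at most $\eta$, and we draw their CRP at threshold $2\eta$.

**Corollary 2.** *Let $h$ be typical and $\eta$ small, and fix $a>0$ and $k$ as in (3). The graph of $\vartheta$ is black. Conversely, consider any line along which $\tilde x$ has $k$ turns of size $a+2\eta$ (if $m=1$), or whose first duration is at least $a$ (if $m\ge2$). If $T_2^{-1}$ is Lipschitz, this line satisfies*

$$|s-\vartheta(t)|\le C\eta^{1/j}.\tag{9}$$

*If also $\vartheta''$ is bounded, its chord between the abscissae $t$ and $t+w$ has slope*

$$b(t)+O\big(w+\eta^{1/j}/w\big).$$

*Proof.* The first claim is the triangle inequality. A line as described is admissible for the exact records at threshold $4\eta$, with $K=\phi_{[0,L]}p$. The map $\tau\mapsto\phi_\tau p$ is bi-Lipschitz on a slightly larger interval than $[0,L]$. By (5), this interval contains $T_1(t)+c$ for small $\eta$. So (4) gives $c=O(\eta)$, and (5) gives (9). The slope estimate follows from (9) and Taylor's formula. ∎

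The choice $w=\eta^{1/(2j)}$ recovers the slope in (1) with error $O(\eta^{1/(2j)})$. The corollary applies to every line of the stated length, so it does not matter which algorithm finds one. It also covers sampled data. If successive samples are at most $\Delta$ apart in physical time, a monotone path of adjacent black pixels is a line at a threshold larger by $O(\Delta)$.

For $D=n$, no method improves the exponent in (9) for all Lipschitz clocks with Lipschitz inverses. In Example B take $T_1=\mathrm{id}$, $\eta=Bw^j$ and $\tilde x=\tilde y=f_z$. By (8), these data are compatible with both $T_2=\mathrm{id}$ and $T_2=T^*$. The two transfer functions differ by $w/4$ at $t=w/4$. Any estimate therefore errs by at least $\frac18(\eta/B)^{1/j}$ in one of the two cases, even if the flow and the observable are known.

Finally, the example in [4] applies a delay embedding to two-channel records. Theorem 1 shows that this can destroy the exact line. Let $m\ge2$, let $h$ be typical and let the orbit be non-periodic. Suppose that the graph of $\vartheta$ over an interval remains black at threshold zero after both records are embedded with lag $\lambda$. Then $(t+\lambda,\vartheta(t)+\lambda)$ is a line of the unembedded plot. It is genuine, so

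$$\vartheta(t+\lambda)=\vartheta(t)+\lambda .$$

The exact line thus survives only if its mean slope over each lag is one. By Corollary 2, the unembedded plot already suffices for the adjustment.

## 7. Conclusion

For a typical observable, every sufficiently long line in a recurrence plot comes from a time transformation between nearly identical segments of the hidden motion. A scalar record needs $2n-1$ turning points for this, and fewer on an attractor of lower dimension. At a positive threshold, the error across the orbits is linear, and the error along them has exponent $1/(\lfloor D/m\rfloor+1)$. In the worst case over orbits and clocks, tracking any such line is an optimal way to adjust time-scales.

The constants come from compactness and are not explicit. Sharpness has been shown for $D=n$, but not for individual fractal attractors. Both records must use the same observable, and special observables, such as those invariant under a symmetry of the flow, can be exceptional.

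## References

[1] J.-P. Eckmann, S. O. Kamphorst, D. Ruelle, Recurrence plots of dynamical systems, Europhys. Lett. 4 (1987) 973.

[2] J. P. Zbilut, C. L. Webber, Embeddings and delays as derived from quantification of recurrence plots, Phys. Lett. A 171 (1992) 199.

[3] N. Marwan, M. C. Romano, M. Thiel, J. Kurths, Recurrence plots for the analysis of complex systems, Phys. Rep. 438 (2007) 237.

[4] N. Marwan, J. Kurths, Line structures in recurrence plots, Phys. Lett. A 336 (2005) 349; arXiv:nlin/0410002.

[5] N. Marwan, M. Thiel, N. R. Nowaczyk, Cross recurrence plot based synchronization of time series, Nonlin. Processes Geophys. 9 (2002) 325.

[6] A. Facchini, H. Kantz, Curved structures in recurrence plots: the role of the sampling time, Phys. Rev. E 75 (2007) 036215.

[7] G. Robinson, M. Thiel, Recurrences determine the dynamics, Chaos 19 (2009) 023104.

[8] H. Sakoe, S. Chiba, Dynamic programming algorithm optimization for spoken word recognition, IEEE Trans. Acoust. Speech Signal Process. 26 (1978) 43.

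[9] H. Alt, M. Godau, Computing the Fréchet distance between two polygonal curves, Int. J. Comput. Geom. Appl. 5 (1995) 75.

[10] A. Chakraborty, V. M. Panaretos, Functional registration and local variations: identifiability, rank, and tuning, arXiv:1702.03556.

[11] F. Takens, Detecting strange attractors in turbulence, Lecture Notes in Math. 898 (1981) 366.

[12] T. Sauer, J. A. Yorke, M. Casdagli, Embedology, J. Stat. Phys. 65 (1991) 579.

[13] K. Barański, Y. Gutman, A. Śpiewak, A probabilistic Takens theorem, Nonlinearity 33 (2020) 4940.

[14] A. Eftekhari, H. L. Yap, M. B. Wakin, C. J. Rozell, Stabilizing embedology: geometry-preserving delay-coordinate maps, Phys. Rev. E 97 (2018) 022222.

[15] F. Ng, J. N. Kutz, Stable Takens' embedding theorem for non-uniformly-sampled linear systems, arXiv:2608.14001.

[16] T. Sauer, Reconstruction of dynamical systems from interspike intervals, Phys. Rev. Lett. 72 (1994) 3811.

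[17] J. P. Huke, D. S. Broomhead, Embedding theorems for non-uniformly sampled dynamical systems, Nonlinearity 20 (2007) 2205.

[18] E. N. Lorenz, Deterministic nonperiodic flow, J. Atmos. Sci. 20 (1963) 130.

[19] M. Candaten, S. Rinaldi, Peak-to-peak dynamics: a critical survey, Int. J. Bifurcation Chaos 10 (2000) 1805.
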